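# A Short Proof of the Exponential Strong Converse for Degraded Broadcast Channels with Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the discrete memoryless degraded broadcast channel with feedback, Oohama gave an explicit lower bound on the exponent of the probability of correct decoding. We give a short proof of this bound. Conditioned on correct decoding, the entropy of the channel outputs can be computed in two ways, and this splits the exponent of a code into three nonnegative terms. Jensen's inequality then yields the bound, at every block length and with a smaller denominator.

## I. DBC with Feedback

A degraded broadcast channel (DBC) with finite input alphabet $\mathcal X$ and finite output alphabets $\mathcal Y,\mathcal Z$ is a stochastic matrix of the form
$$W(y,z|x)=W_1(y|x)W_2(z|y).$$
Logarithms are natural, and $[a]^+=\max\{a,0\}$.

A feedback code of length $n$ carries independent messages $K$ and $L$, uniform on finite sets $\mathcal K$ and $\mathcal L$. It consists of stochastic encoders $\varphi_1,\dots,\varphi_n$ and decoders $\psi_1:\mathcal Y^n\to\mathcal K$ and $\psi_2:\mathcal Z^n\to\mathcal L$. The outcome $(k,l,x^n,y^n,z^n)$ has probability
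$$\frac1{|\mathcal K||\mathcal L|}\prod_{t=1}^n\varphi_t(x_t|k,l,y^{t-1},z^{t-1})\,W(y_t,z_t|x_t).\tag{1}$$
The probability of correct decoding is
$$P_{\rm c}=\Pr\{\psi_1(Y^n)=K,\ \psi_2(Z^n)=L\}.$$
For $R_1,R_2\ge0$, we call the code an $(n,R_1,R_2)$ code if $|\mathcal K|\ge e^{nR_1}$ and $|\mathcal L|\ge e^{nR_2}$. A rate pair is $\varepsilon$-achievable if there are codes of all lengths with $1-P_{\rm c}\le\varepsilon$ whose rates have lower limits at least $R_1$ and $R_2$.

Let $\mathcal P$ be the set of distributions $q(u,x,y,z)=q_{UX}(u,x)W(y,z|x)$ with $|\mathcal U|\le|\mathcal X|+1$, and set
$$\mathcal C=\bigcup_{q\in\mathcal P}\{(R_1,R_2):\ 0\le R_1\le I_q(X;Y|U),\ \ 0\le R_2\le I_q(U;Z)\}.$$
Broadcast channels were introduced by Cover [1]. The following result is classical. We need it only for Property 1 and Corollary 1.

**Theorem 1** (Bergmans [2], Gallager [3], El Gamal [4]). *The set $\mathcal C$ is compact and convex. It is the capacity region of the DBC, both without and with feedback.*

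Ahlswede, Gács and Körner [5] proved the strong converse without feedback. To measure how fast $P_{\rm c}$ decays with feedback, let $G^{(n)}_{\rm FB}(R_1,R_2)$ be the infimum of $-\frac1n\log P_{\rm c}$ over $(n,R_1,R_2)$ codes, and put
$$G_{\rm FB}(R_1,R_2)=\lim_{n\to\infty}G^{(n)}_{\rm FB}(R_1,R_2).$$
The limit exists because concatenating codes shows that $nG^{(n)}_{\rm FB}$ is subadditive. For $\mu,\lambda>0$, define
$$\omega_q(u,x,y,z)=\mu\log\frac{W_1(y|x)}{q_{Y|U}(y|u)}+\log\frac{q_{Z|U}(z|u)}{q_Z(z)},$$
$$\Omega^{(\mu,\lambda)}=\sup_{q\in\mathcal P}\log\mathrm E_q\big[e^{\lambda\omega_q}\big],$$
$$F(R_1,R_2)=\sup_{\mu,\lambda>0}\frac{\lambda(\mu R_1+R_2)-\Omega^{(\mu,\lambda)}}{1+2\lambda+\lambda\mu}.$$
Expectations run over the support of the distribution. If $\Omega^{(\mu,\lambda)}=+\infty$, the bounds below hold trivially for that pair $(\mu,\lambda)$.

**Property 1.** *If $(R_1,R_2)\notin\mathcal C$, then $F(R_1,R_2)>0$.*

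This property is stated in [6], and Appendix B supplies a proof. The main theorem of [6], which extends the bound of [7] to codes with feedback, is the following.

**Theorem 2** (Oohama [6]). *For every DBC, $G_{\rm FB}(R_1,R_2)\ge F(R_1,R_2)$.*

We prove it in a slightly stronger form.

**Theorem 3.** *For every DBC, every $(n,R_1,R_2)$ code and all $\mu,\lambda>0$,*
$$-\frac1n\log P_{\rm c}\ \ge\ \frac{\lambda(\mu R_1+R_2)-\Omega^{(\mu,\lambda)}}{1+\lambda+\lambda\mu}.\tag{2}$$

The left side of (2) is nonnegative, so (2) remains true when the denominator is increased to $1+2\lambda+\lambda\mu$. Hence $P_{\rm c}\le e^{-nF(R_1,R_2)}$ for every $n$, and Theorem 2 follows.

**Corollary 1** ([6]). *For each $\varepsilon\in(0,1)$, the set of rate pairs that are $\varepsilon$-achievable with feedback is $\mathcal C$.*

Indeed, achievability is part of Theorem 1. A pair outside the closed set $\mathcal C$ stays outside when its positive coordinates are lowered slightly. Theorem 3 and Property 1, applied to the lowered pair, then give $P_{\rm c}\to0$ exponentially.

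For a single receiver, the exponent above capacity was found by Arimoto [8] and by Dueck and Körner [9]. Csiszár and Körner [10] showed that feedback does not change it. The proof of Theorem 2 in [6] combines an information spectrum bound, a Chernoff bound, a multi-letter potential, a recursively constructed sequence of tilted distributions, and Hölder's inequality. None of these is needed here.

We instead condition on correct decoding. This change of measure was used for strong converses by Gu and Effros [11] and developed by Tyagi and Watanabe [12]. The works closest in method are those of Takeuchi and Watanabe [13] and Watanabe [14], who use it to obtain exponents of Dueck–Körner form in source coding with side information. Our auxiliary random variable is the one used in [4] and [6], and the cardinality reduction is standard. The contribution here is the identity (6), which handles both messages and the feedback at once, together with the direct passage to Oohama's function in Lemma 2. We make no claim that (2) is tight.

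## II. Proof of the Main Result

Write $S=(Y,Z)$ for the pair of outputs. Let $p$ be any distribution of $(U,X,Y,Z)$, where $U$ takes values in an arbitrary finite set. Its deviation from the channel is
$$d(p)=D(p\,\|\,p_{UX}W)=-H_p(S|U,X)-\mathrm E_p\log W(S|X)\ \ge 0.\tag{3}$$
Lemma 1 extracts such a distribution from a code, and Lemma 2 compares it with $\Omega^{(\mu,\lambda)}$.

**Lemma 1.** *If an $(n,R_1,R_2)$ code has $P_{\rm c}=e^{-n\gamma}>0$, then there is a distribution $p$ such that*
$$\gamma\ \ge\ d(p)+[R_1-I_p(X;S|U)]^++[R_2-I_p(U;Z)]^+.\tag{4}$$

*Proof:* By (1), $P_{\rm c}$ is affine in each row $\varphi_t(\cdot|k,l,y^{t-1},z^{t-1})$. The rows can therefore be replaced one at a time by point masses without decreasing $P_{\rm c}$. So we may assume that $X_t$ is a function of $(K,L,S^{t-1})$. Increasing $R_1$ and $R_2$ only strengthens (4), so we may also assume that $|\mathcal K|=e^{nR_1}$ and $|\mathcal L|=e^{nR_2}$.

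*For the rest of this proof, all random variables have their conditional law given correct decoding.* Take $T$ uniform on $\{1,\dots,n\}$ and independent of everything else. Let $p$ be the law of
$$U=(T,L,S^{T-1}),\qquad X=X_T,\qquad S=(Y,Z)=S_T.$$

The outputs $S^n$ now determine $K$ and $L$, and hence $X^n$. By (1), the realized sequence $S^n$ therefore has probability
$$e^{-n(R_1+R_2-\gamma)}\prod_{t=1}^nW(S_t|X_t).$$
Taking the expectation of the negative logarithm and using (3), we get
$$\tfrac1nH(S^n)=R_1+R_2-\gamma+d(p)+H(S|U,X).\tag{5}$$
Since $L$ is a function of $S^n$, the chain rule also gives $H(S^n)=H(L)+nH(S|U)$. Comparing the two expressions yields the identity
$$\gamma=d(p)+\big(R_1-I(X;S|U)\big)+\big(R_2-\tfrac1nH(L)\big).\tag{6}$$

The first bracket is nonnegative. Indeed, $X_t$ is a function of $(K,L,S^{t-1})$, so
$$nI(X;S|U)\le\sum_{t=1}^nI(K;S_t|L,S^{t-1})=I(K;S^n|L)\le nR_1.$$
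The second bracket is nonnegative because $H(L)\le nR_2$. It is also at least $R_2-I(U;Z)$, because $L$ is a function of $Z^n$ and so
$$H(L)=\sum_{t=1}^nI(L;Z_t|Z^{t-1})\le\sum_{t=1}^nI(L,S^{t-1};Z_t)=nI(U;Z|T)\le nI(U;Z).$$
Thus (6) implies (4). ∎

**Lemma 2.** *If $d(p)<\infty$, then for all $\mu,\lambda>0$,*
$$\Omega^{(\mu,\lambda)}\ \ge\ \lambda\mu\,I_p(X;S|U)+\lambda\,I_p(U;Z)-(1+\lambda+\lambda\mu)\,d(p).$$

*Proof:* Let $q=p_{UX}W$ and $d=d(p)=D(p\|q)$. Then $q_U=p_U$, and $q$ is positive on the support of $p$. Degradedness gives $q_{S|U}(y,z|u)=q_{Y|U}(y|u)W_2(z|y)$, so
$$\frac{W_1(Y|X)}{q_{Y|U}(Y|U)}=\frac{W(S|X)}{q_{S|U}(S|U)}.$$
The two logarithms in $\omega_q$ therefore have expectations
$$\mathrm E_p\log\frac{W_1(Y|X)}{q_{Y|U}(Y|U)}=I_p(X;S|U)-d+D(p_{US}\|q_{US})\ \ge\ I_p(X;S|U)-d,$$
$$\mathrm E_p\log\frac{q_{Z|U}(Z|U)}{q_Z(Z)}=I_p(U;Z)-D(p_{UZ}\|q_{UZ})+D(p_Z\|q_Z)\ \ge\ I_p(U;Z)-d.$$
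The second line uses $D(p_{UZ}\|q_{UZ})\le D(p\|q)$. Finally,
$$\Omega^{(\mu,\lambda)}\overset{\rm(a)}\ge\log\mathrm E_q\big[e^{\lambda\omega_q}\big]\ge\log\mathrm E_p\Big[\frac qp\,e^{\lambda\omega_q}\Big]\overset{\rm(b)}\ge\lambda\,\mathrm E_p[\omega_q]-d.$$
Step (a) holds for any finite $\mathcal U$, by Carathéodory's theorem (Appendix A). Step (b) is Jensen's inequality. Inserting the two expectations proves the lemma. ∎

*Proof of Theorem 3:* We may assume that $P_{\rm c}=e^{-n\gamma}>0$. Take $p$ from Lemma 1, and write (4) as $\gamma\ge d+a+b$ with $d,a,b\ge0$ in the order displayed. Then $I_p(X;S|U)\ge R_1-a$ and $I_p(U;Z)\ge R_2-b$. Lemma 2 gives
$$\begin{aligned}\lambda(\mu R_1+R_2)-\Omega^{(\mu,\lambda)}&\le\lambda\mu a+\lambda b+(1+\lambda+\lambda\mu)d\\&\le(1+\lambda+\lambda\mu)\gamma,\end{aligned}$$
which is (2). ∎

## Appendix

### A. Cardinality of the Auxiliary Alphabet

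We justify step (a) in Lemma 2. Let $q=q_{UX}W$ with $\mathcal U$ finite. For each $u$ with $q_U(u)>0$, put $\zeta_u=\mathrm E_q[e^{\lambda\omega_q}|U=u]$. This number depends only on $q_{X|U=u}$ and $q_Z$.

The point $(q_X,\mathrm E_q[e^{\lambda\omega_q}])$ is the $q_U$-average of the points $(q_{X|U=u},\zeta_u)$, which lie in an affine space of dimension $|\mathcal X|$. By Carathéodory's theorem, it is a convex combination of at most $|\mathcal X|+1$ of them. Use these weights in place of $q_U$, keeping $q_{X|U}$ and $W$. This preserves $q_X$, hence $q_Z$, hence each remaining $\zeta_u$. The new distribution lies in $\mathcal P$ and has the same value of $\mathrm E_q[e^{\lambda\omega_q}]$. ∎

### B. Proof of Property 1

This appendix is not used in the proof of Theorems 2 and 3.

By Theorem 1, a linear functional strictly separates $(R_1,R_2)$ from $\mathcal C$, with the larger value at $(R_1,R_2)$. The set $\mathcal C$ is closed under setting a coordinate to zero and $R_1,R_2\ge0$, so negative coefficients may be replaced by zero. Since $\mathcal C$ is bounded, a small perturbation makes both coefficients positive. Hence there are $\mu,\delta>0$ such that, for all $q\in\mathcal P$,
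$$\mathrm E_q[\omega_q]=\mu I_q(X;Y|U)+I_q(U;Z)\le\mu R_1+R_2-\delta.$$

At a point $(u,x,y,z)$ of mass $m>0$, the four probabilities appearing in $\omega_q$ lie in $[m,1]$. Thus $|\omega_q|\le(1+\mu)\log(1/m)$ there. If $\lambda(1+\mu)\le\frac12$, then
$$m\,\omega_q^2\,e^{\lambda|\omega_q|}\le(1+\mu)^2\sqrt m\,(\log m)^2\le3(1+\mu)^2.$$
There are at most $N=(|\mathcal X|+1)|\mathcal X||\mathcal Y||\mathcal Z|$ such points. Using $e^s\le1+s+\frac12s^2e^{|s|}$ and $\log v\le v-1$, we obtain
$$\Omega^{(\mu,\lambda)}\le\lambda(\mu R_1+R_2-\delta)+\tfrac32N(1+\mu)^2\lambda^2.$$
For small $\lambda>0$ the right side is less than $\lambda(\mu R_1+R_2)$, so $F(R_1,R_2)>0$. ∎
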